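\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\HH{\mathbb{H}}\def\K{\mathbb{K}}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\F{\mathbb{F}}
\def\cD{\mathcal{D}}\def\cL{\mathcal{L}}\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}\def\cZ{\mathcal{Z}}
\def\ch{\mathrm{ch}}\def\ind{\mathrm{ind}}\def\Cl{\mathrm{Cl}}
\def\Hom{\mathrm{Hom}}\def\End{\mathrm{End}}\def\Gr{\mathrm{Gr}}
\def\val{\mathrm{val}}\def\re{\mathrm{re}}\def\Wu{\mathrm{Wu}}
\def\tM{\widetilde M}

\title{Optimal ranks of real pinor bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

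\begin{document}
\maketitle

\begin{abstract}
Let $(M,g)$ be a pseudo-Riemannian manifold of signature $(p,q)$ and dimension $d\geq 4$. We call the greatest common divisor of the ranks of its real pinor bundles, reducible or not, the index of $(M,g)$. We prove that the index divides $2^{d-1-\alpha(d-1)+\epsilon}$, where $\alpha$ is the binary digit sum and $\epsilon\in\{1,2,3\}$ is an explicit function of $d \bmod 8$ and $q\bmod 4$. In every signature, equality holds on some closed manifold. For $d\neq 4,10$, every $(M,g)$ carries a real pinor bundle of exactly this rank. As an application, we show that all orientable manifolds of dimension at most seven, compact or not, are spin$^h$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A real pinor bundle on $(M,g)$ is a nonzero bundle of modules over the real Clifford bundle $\Cl(M,g)$. Lazaroiu and Shahbazi \cite{LS,LS2} related such bundles to real Lipschitz structures and found, in each signature, the topological conditions under which one with \emph{irreducible} fibers exists. Many manifolds violate those conditions. On the other hand, $\Cl(M,g)$ is always a module over itself, of rank $2^d$.

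We treat all ranks, and we determine how far from irreducibility one can be forced to go. Define $\ind(M,g)$ to be the greatest common divisor of the ranks of all real pinor bundles on $(M,g)$, and set
\[
r(p,q)=2^{\,d-1-\alpha(d-1)+\epsilon(p,q)},
\]
with $\epsilon$ given by Table \ref{tab}. Thus $r(p,q)$ is $2^\epsilon$ times the largest power of two dividing $(d-1)!$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$d \bmod 8$ & $q\equiv_4 0$ & $q\equiv_4 1$ & $q\equiv_4 2$ & $q\equiv_4 3$\\
\hline\hline
$1,5$ & 1&1&2&1\\ \hline
$2$ & 1&1&2&2\\ \hline
$3,4,6,7$ & 2&2&2&2\\ \hline
$0$ & 3&3&3&3\\ \hline
\end{tabular}
\caption{The exponent $\epsilon(p,q)$.}\label{tab}
\end{table}

Our main result, Theorem \ref{main}, says the following for $d\geq4$. The index always divides $r(p,q)$, and it equals $r(p,q)$ on some closed manifold of each signature. Moreover, $r(p,q)$ is the least integer which is the rank of a real pinor bundle on every manifold of signature $(p,q)$. We prove this last statement except when $d\in\{4,10\}$ and $p-q\equiv_8 0,2$. In those signatures the optimal bound on the index is still $r(p,q)$, but our construction of a single bundle only gives rank $2r(p,q)$.

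The upper bound comes from Anderson duality in $KO$-theory, which turns the construction of pinor bundles into integrality statements for the Chern character. For the lower bound, we realize prescribed characteristic numbers on manifolds whose tangent bundle splits, and then kill the lower Chern character components by a bordism.

Section \ref{s1} expresses pinor bundles of any type through twisted bundles. Section \ref{s2} sets up the duality, and Section \ref{s3} uses it to construct twisted bundles. Sections \ref{s4} and \ref{s5} produce the extremal manifolds. The main theorem is assembled in Section \ref{s6} and applied in Section \ref{s7}. Section \ref{s8} compares it with the literature. Two auxiliary lemmas are proved in the appendices.

\subsection*{Notations, conventions and terminology}

We use the convention $v^2=g(v,v)$. Pseudo-Riemannian manifolds are connected and paracompact, but need not be compact or orientable. We write $TM=T_+\oplus T_-$ for a splitting into positive and negative definite bundles of ranks $p,q$, and $w_k^\pm=w_k(T_\pm)$. A real line bundle and its class $w_1$ are denoted by the same letter. We put $\lambda=\det TM$, and $\pi:\tM\to M$ is the orientation cover, with deck transformation $\sigma$. As in \cite{LS}, $p-q\equiv_4 1$ is the \emph{non-simple} case and $p-q\equiv_4 3$ is the \emph{complex} case. The $2$-adic valuation is $\val$. Throughout,
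\[
d=4j+i\quad(1\leq i\leq 4),\qquad C=2^{\val((2j)!)},\qquad \rho(p,q)=2^{\epsilon(p,q)-1}C,
\]
so that $r(p,q)=2^{\lceil d/2\rceil}\rho(p,q)$. We set $\K_j=\R$ for even $j$ and $\K_j=\HH$ for odd $j$.

\section{Twisted bundles and real pinor bundles of arbitrary type}\label{s1}

This section collects standard facts on twisted bundles \cite{DK,At} in the form we need.

\subsection{Twisted bundles}

\begin{definition}
Let $\beta\in H^2(M;\Z_2)$ and $\K\in\{\R,\C,\HH\}$. A \emph{$\beta$-twisted $\K$-bundle} is given by $\K$-linear transition functions whose triple products form a fixed \v Cech cocycle representing $\beta$. For $\K=\R$ or $\HH$, a \emph{Real bundle of type $(\K,\beta)$} is a $\pi^*\beta$-twisted complex bundle on $\tM$ with an antilinear lift of $\sigma$ whose square is $+1$ or $-1$, respectively. The \emph{reduced rank} $\rho(E)$ is the real rank for a twisted $\R$-bundle and the complex rank in all other cases.
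\end{definition}

We use the following facts freely.
\begin{enumerate}
\item[(T1)] The square root of a complexified real line bundle $y$ is a flat $y^2$-twisted complex line bundle $H_y$, with transition functions in $\{\pm1,\pm\sqrt{-1}\}$. Hence adding a square to $\beta$ does not change the possible ranks of twisted complex bundles. Every $y^2$-twisted real bundle is a summand of a multiple of the real plane bundle $H_y$.
\item[(T2)] A twisted complex bundle gives twisted real and quaternionic bundles of twice the reduced rank. A $\beta$-twisted real or quaternionic bundle gives a Real bundle of the same type and reduced rank.
\item[(T3)] The types $(\R,\beta)$ and $(\HH,\beta+\lambda^2)$ of Real bundles coincide. Indeed, $\lambda^2$ is pulled back from the class of the extension $\Z_4\to\Z_2$, so twisting by it changes the sign of the square of the lift.
\end{enumerate}

\begin{lem}\label{cancel}
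A virtual twisted bundle of reduced rank $\rho>0$ on $M$ is represented by a bundle if $d\leq\rho$ (for $\R$-bundles), $d\leq 2\rho+3$ (for $\HH$-bundles), or $d\leq2\rho+1$ (for Real bundles).
\end{lem}

\begin{proof}
Write it as $E-F$. The injective morphisms $F\to E$ are the sections of an ordinary fiber bundle over $M$. Its fiber is a Stiefel manifold, which is $(\rho-1)$-, $(2\rho+2)$- or $2\rho$-connected, respectively.
\end{proof}

\subsection{The twist of a pseudo-Riemannian manifold}

Let $\K=\R$ if $p-q\equiv_8 0,1,2,7$ and $\K=\HH$ otherwise. Define
\begin{equation}\label{twist}
\beta=w_2(M)+x^2,\qquad
x=\begin{cases} w_1^+ & p-q\equiv_4 0,\\ w_1^- & p-q\equiv_4 2,\\ w_1^-+\bigl(q+\binom d2\bigr)\lambda & d\text{ odd}.\end{cases}
\end{equation}

\begin{prop}\label{morita}
Real pinor bundles $S$ on $(M,g)$ correspond to:
\begin{enumerate}
\item $\beta$-twisted $\K$-bundles $E$ on $M$, if $d$ is even;
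\item Real bundles $E$ of type $(\K,\beta)$, in the complex case;
\item $\pi^*\beta$-twisted $\K$-bundles $E$ on $\tM$, in the non-simple case.
\end{enumerate}
The rank of $S$ is $2^{\lceil d/2\rceil}\rho(E)$. In the last case, $\rho(E)$ means the average over the two sheets.
\end{prop}

\begin{proof}
For even $d$, lift the transition functions of $TM$ through the untwisted vector representation of the pin group. The irreducible module then becomes a twisted $\K$-bundle $\Delta$ with $\Cl(M,g)=\End_\K(\Delta)$. Its twist is the obstruction to an untwisted Pin structure. By \cite[Section 7]{LS} this is $w_2^++w_2^-+w_1^+w_1^-+x^2=\beta$.

For odd $d$, the even subalgebra of $\Cl(M,g)$ is that of the $SO(p,q)$-bundle $TM\otimes\lambda$. It equals $\End_\K(\Delta)$, where the twist of $\Delta$ is the spin obstruction $w_2(TM\otimes\lambda)+w_1(T_-\otimes\lambda)^2=\beta$. Then $\Cl(M,g)=\End_\K(\Delta)\otimes(\R\oplus\lambda)$. The unit vectors of $\lambda$ square to $+1$ in the non-simple case and to $-1$ in the complex case. In all cases, apply the Morita equivalence given by $\Delta$.
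\end{proof}

\begin{remark}
For even $d$, it follows that a pinor bundle whose fiber is a sum of $m$ irreducible modules exists iff $\beta$ is the lifting obstruction of a principal $O(m)/\{\pm1\}$-bundle ($\K=\R$) or $Sp(m)/\{\pm1\}$-bundle ($\K=\HH$). For $m=1$ these are the conditions of \cite{LS}.
\end{remark}

In the complex case, we use (T3) from now on to arrange that $\K=\K_j$, replacing $x$ by $x+\lambda$ when necessary. With this normalization:
\begin{align}
&\text{for $i\leq3$, $\K\neq\K_j$ iff $(i,\,q\bmod 4)\in\{(1,2),(2,2),(2,3),(3,3)\}$;}\label{types}\\
&\text{for $i=3$ and even $q$, $x=w_1^-+\tfrac q2\lambda$.}\label{xcomplex}
\end{align}

\section{Test classes and duality}\label{s2}

In this section and the next, $M$ is any connected $d$-manifold, $x\in H^1(M;\Z_2)$ is arbitrary, $\beta=w_2(M)+x^2$, and $\K\in\{\R,\HH\}$. Put $\nu=0$ for $\K=\R$ and $\nu=4$ for $\K=\HH$. Let $\mu$ be the line bundle with class $x+\lambda$. The total space $\widehat M$ of $\lambda\oplus\mu\oplus\mu$ is an oriented $(d+3)$-manifold with $w_2(\widehat M)=\beta$.

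\begin{definition}
The group of \emph{test classes} is
\begin{equation}\label{test}
\cD(M)=KO_c^{d+7-\nu}(\widehat M)\cong KO_{c,\mu^2}^{d+5-\nu}(M^\lambda)\cong KO_{c,x^2}^{d+3-\nu}(M^{-\lambda}).
\end{equation}
Here $c$ denotes compact supports, the second subscript is the twist, and the isomorphisms are Thom isomorphisms. Replacing $KO$ by $KR$ of the cover induced by $\pi$ gives the group of \emph{Real test classes}. By $(1,1)$-periodicity \cite{At}, it is
\[
\cD^\C(M)\cong KR^{d+6-\nu}_{c,\mu^2}(\tM).
\]
Realification is denoted by $\re:\cD^\C(M)\to\cD(M)$.
\end{definition}

Chern characters are always taken after complexification. They are defined for twisted classes because the twists are torsion. Thus $\ch(z)\in H_c^*(M;\Q^\lambda)$ for $z\in\cD(M)$, and $\ch(z)\in H_c^*(\tM;\Q)$ for $z\in\cD^\C(M)$. We write $\ch_{(n)}$ for the component of cohomological degree $n$. We put $\tau(z)=\int_M\ch(z)$ in the first case and $\tau(z)=\int_{\tM}\ch(z)=\tau(\re\, z)$ in the second.

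\begin{prop}\label{duality}
For a $\beta$-twisted $\K$-bundle $E$ and $z\in\cD(M)$, the number
\[
\langle E,z\rangle=\tfrac12\int_M\hat A(M)\,\ch(E)\,\ch(z)
\]
is an integer. Every homomorphism $\cD(M)\to\Z$ equals $\langle E,\cdot\rangle$ for some virtual $E$. The integrality also holds for a Real bundle $E$ of type $(\K,\beta)$ and $z\in\cD^\C(M)$, with $\int_{\tM}$ in place of $\int_M$.
\end{prop}

\begin{proof}
Let $X$ be the Thom spectrum of $\R^{d+3}-T\widehat M$. The twisted Thom isomorphism \cite{DK} identifies the group of virtual $\beta$-twisted $\K$-bundles with $KO^\nu(X)$. Atiyah duality gives $\cD(M)=KO_{\nu-4}(X)$. The Kronecker pairing takes values in $KO_{-4}(\mathrm{pt})\cong\Z$, whose generator has Chern character $2$. The displayed formula is the Riemann--Roch theorem for this pairing. Anderson's universal coefficient theorem \cite{Yos,HS} states that $KO^\nu(X)\to\Hom(KO_{\nu-4}(X),\Z)$ is onto for every spectrum $X$. For the last claim, apply the pushforward to a point to $\re(E\otimes z)$.
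\end{proof}

\begin{cor}\label{pure}
If $\ch(z)$ is concentrated in degree $d$, then $\frac12\rho(E)\tau(z)\in\Z$ for all $E$ as above.
\end{cor}

\begin{cor}\label{criterion}
Let $f=\kappa\,\ch_{(d)}+(\text{products})$ be a rational polynomial in the Chern character components of positive degree, with $\kappa\neq0$. If $\int_M f(z)\in\Z$ for all $z\in\cD(M)$, then there is a virtual $\beta$-twisted $\K$-bundle of reduced rank $2\kappa$.
\end{cor}

\begin{proof}
Let $\omega$ be a generator of the test classes supported in a ball. The function $P(z)=\int_Mf(z)$ satisfies $P(z+\omega)=P(z)+\kappa\tau(\omega)$. Lemma \ref{poly} gives a homomorphism $\cD(M)\to\Z$ with value $\kappa\tau(\omega)$ on $\omega$. Write it as $\langle E,\cdot\rangle$. Then $\frac12\rho(E)\tau(\omega)=\kappa\tau(\omega)$.
\end{proof}

The same proofs apply to complex $K$-theory, which is its own Anderson dual. For an oriented even-dimensional $N$, one uses $K_c^0(N)$ and omits the factor $\frac12$. The conclusion is then a virtual $w_2(N)$-twisted complex bundle of rank $\kappa$.

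\section{Construction of twisted bundles}\label{s3}

We now supply the integrality statements required by Corollary \ref{criterion}.

\begin{lem}\label{oriented}
Let $N$ be an oriented manifold.
\begin{enumerate}
\item If $\dim N\leq4j+4$, it carries a virtual $w_2(N)$-twisted complex bundle of rank $(2j+1)!$.
\item If $\dim N\leq4j+3$, it carries a virtual $w_2(N)$-twisted $\K_j$-bundle of reduced rank $(2j+1)!$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplying by a Euclidean space, we may assume that the dimension is maximal. For the first claim, take $f=c_{2j+2}$, for which $\kappa=\pm(2j+1)!$. For the second, the test classes form the group $KO_c^0(N\times\R)$. We have $p_{j+1}\equiv w_{2j+2}^2\bmod 2$, and squares vanish in $H_c^*(N\times\R;\Z_2)$. So we may take $f=\frac12p_{j+1}$.
\end{proof}

\begin{prop}\label{upper}
$M$ carries a virtual $\beta$-twisted $\K$-bundle of reduced rank:
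\begin{enumerate}
\item[(a)] $4C$ in all cases, and $2C$ if $i\leq3$ or $M$ is orientable;
\item[(b)] $C$, if $i=1$ and $\K=\K_j$;
\item[(c)] $C$, if $i=2$, $j>0$ is even and $\K=\R$;
\item[(d)] $2C$, if $i=4$ and $j$ is even.
\end{enumerate}
\end{prop}

Local spinor bundles, together with (T1) and (T2), give a $\beta$-twisted $\K$-bundle whose reduced rank is a power of two. It therefore suffices to obtain odd multiples of the stated ranks.

\subsection{Arguments using characteristic classes}

\begin{proof}[Proof of (a)]
Apply Lemma \ref{oriented}(1) to $M$ if it is orientable, and to the total space of $\lambda$ if $i\leq3$. Then use (T1) and (T2). In the remaining case, apply it to $\tM$ and push forward to $M$, which doubles the rank.
\end{proof}

\begin{proof}[Proof of (b)]
Here $\cD(M)=KO_c^0(\widehat M)$ and $\dim\widehat M=4j+4$. Write $w_{2j+2}(z)=Uu$, where $U$ is the mod $2$ Thom class of $\lambda\oplus\mu\oplus\mu$. Since $U^2=U\lambda\mu^2$, we have
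\[
\int_{\widehat M}p_{j+1}(z)\equiv\int_M\lambda(\mu u)^2=\int_M Sq^1\bigl((\mu u)^2\bigr)=0\pmod 2 .
\]
Corollary \ref{criterion} applies with $\kappa=\frac12(2j+1)!$.
\end{proof}

\begin{proof}[Proof of (d) for $\K=\HH$]
Apply Lemma \ref{oriented}(2) to $\widehat M$, which has dimension $4(j+1)+3$. For even $j$, the number $(2j+3)!$ is an odd multiple of $2C$.
\end{proof}

\subsection{Arguments using degeneracy loci}

In the two remaining cases, it suffices to check the integrality of $\int_Mf=\frac12\int_{\tM}f$ for closed $M$. Indeed, a test class is supported inside a compact connected codimension-zero submanifold, and extends by zero to its double.

We use the following \emph{parity principle}. Let $\cZ\to\cG$ be a smooth map of codimension $d$ between bundles over $M$ with closed fibers, and suppose that its pullback to $\tM$ is co-oriented. Then any section of $\cG$ has even intersection number with $\cZ$ over $\tM$. To see this, make the section transverse over $M$; the intersection points over $\tM$ then come in pairs.

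\begin{proof}[Proof of (c)]
Here $\cD(M)=KO^{-1}_{\mu^2}(M^\lambda)$. Let $H=H_\mu^{\oplus n}\otimes_\R(\R\oplus\lambda)$ with $n$ large. Let $\cG$ be the bundle of skew elements $J\in\End(H)\otimes\lambda$ with $J^2=-1$. It has a standard section $J_0$, acting on the second factor of $H$. Bott's map sends $J$ to the loop
\[
s\mapsto\exp(\pi sJ)\exp(-\pi sJ_0),\qquad s\in[0,1].
\]
It is highly connected on fibers, and is unchanged by $(s,J,J_0)\mapsto(1-s,-J,-J_0)$. Hence each test class $z$ is represented by a section $J$ of $\cG$. The $\sqrt{-1}$-eigenbundle $\Sigma\subset\pi^*H\otimes\C$ of $J$ is maximal isotropic of rank $2n$, and $\ch(\Sigma)-2n=\pm\pi^*\ch(z)$.

Since $j$ is even, we can form the $\sqrt{-1}$-eigenbundle $F$ of $J_0$ on $H_\mu^{\oplus(n-j/2)}\otimes(\R\oplus\lambda)$. It has rank $2n-j$. Both $F$ and $\Sigma$ are preserved by $\sigma$ composed with complex conjugation. So the bundle of pairs $(J,P)$, with $P\subset F\cap\Sigma$ a complex $2$-plane, descends to a bundle $\cZ$ over $M$. Over $\tM$, its fibers map holomorphically and birationally onto the Schubert variety $\{\dim(\Sigma\cap F)\geq2\}$. This variety has complex codimension $2j+1$.

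For $j\geq1$, on either component of the orthogonal Grassmannian, Pragacz's Giambelli formula \cite{Pra} gives its class as
\[
f=\gamma_{j+1}\gamma_j+2\sum_{a=1}^{j-1}(-1)^a\gamma_{j+1+a}\gamma_{j-a}+(-1)^j\gamma_{2j+1},\qquad \gamma_a=\tfrac12c_a(\Sigma^*).
\]
The bundles $H$ and $F$ become trivial on a finite cover, so this formula holds rationally on $\tM$. The parity principle gives $\int_Mf\in\Z$, and here $\kappa=\pm\frac12(2j)!$.
\end{proof}

\begin{proof}[Proof of (d) for $\K=\R$]
By (a), we may assume that $M$ and the doubles used above are non-orientable. Write $j=2k$ and $m=2k+1$, so that $d=4m$. The cofibration $M^{-\lambda}\to M_+\to\tM_+$ gives an exact sequence
\[
\cD(M)=KO^{-1}_{x^2}(M^{-\lambda})\longrightarrow KO_{x^2}(\tM)\xrightarrow{\ \pi_*\ }KO_{x^2}(M).
\]
By (T1), the image of $z$ is $E-E_0$ with $E_0=\pi^*H_x^{\oplus n}$. After enlarging $n$, there is an isometry $\pi_*E\cong\pi_*E_0=:H$. Thus $E\subset\pi^*H$ has rank $2n$ and $E^\perp=\sigma^*E$. Such subbundles are the sections of a bundle $\cG\to M$ with fiber $\Gr_{2n}(\R^{4n})$.

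Let $F=\pi^*H_x^{\oplus(n-k)}\subset E_0$ and $F'=\sigma^*F$; these are mutually orthogonal. Consider the triples $(E,P,P')$ with real $2$-planes $P\subset F\cap E$ and $P'\subset F'\cap E^\perp$. They form a bundle $\cZ$ over $M$, with $\sigma$ exchanging $P$ and $P'$. The map $\cZ\to\cG$ has codimension $8k+4=d$. Over $\tM$ it is co-oriented, because all the subspaces have even dimension and the structure group lies in a circle.

We compute its rational class on a finite cover where $H,F,F'$ are trivial. Work on $\Gr_{2n}(\R^{4n})\times\Gr_2(F)\times\Gr_2(F')$, and put
\[
a=p_1(P),\quad b=p_1(P'),\quad e_l=(-1)^lp_l(E),\quad \bar e_l=(-1)^lp_l(E^\perp).
\]
The condition $P\subset E$ is the vanishing of a transverse section of $\Hom(P,E^\perp)$, whose Euler class is $\pm\sum_s\bar e_sa^{n-s}$. On its zero set, $P'\perp E$ is the vanishing of a transverse section of $\Hom(P',E\cap P^\perp)$, whose Euler class is $\pm\sum_{l+s<n}e_la^sb^{n-1-l-s}$. The ring $H^*(\Gr_2(F);\Q)$ is $\Q[a]/(a^{n-k})$, and $\int a^{n-k-1}=\pm1$. Taking the coefficient of $(ab)^{n-k-1}$ in the product of the two Euler classes gives
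\[
f=\pm\sum_{l=0}^ke_l\,\bar e_{m-l}=\pm p_m(E)+(\text{products}).
\]
The parity principle gives $\int_Mf\in\Z$. Here $\kappa=\pm(2m-1)!=\pm(2j+1)!$.
\end{proof}

\section{From characteristic numbers to extremal manifolds}\label{s4}

Fix $(p,q)$ with $d\geq4$. Let $G=S(O(p)\times O(q))$ in the non-simple case, and $G=O(p)\times O(q)$ otherwise. A \emph{$G$-manifold} is a closed $d$-manifold $M$ with a $G$-bundle $V=V_+\oplus V_-$ and a stable isomorphism $TM\cong V$. We define $x$, $\beta$ and test classes using $V_\pm$ in place of $T_\pm$.

\begin{definition}
A \emph{cycle} is a $G$-manifold with a test class $z$ which vanishes on the $1$-skeleton. A \emph{mixed monomial} is a degree-$d$ product of Pontryagin classes of $V_\pm$ and components $\ch_{(n)}(z)$ which contains a component with $n<d$ and has coefficients in $\Q^\lambda$. A \emph{seed} is a $\Z_{(2)}$-linear combination of cycles on which every mixed monomial integrates to zero. The test classes in a seed are either all ordinary or all Real, and they must be Real in the complex case.
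\end{definition}

The condition on coefficients is meant universally over $BG$. For an ordinary test class and $G=O(p)\times O(q)$, it says that the number of Chern character factors is odd. In the non-simple case it is empty. We extend $\tau$ linearly to seeds.

\begin{lem}\label{close}
Let $M$ be a connected $G$-manifold, and let $M^\circ$ be the complement of a closed disc. Then $M^\circ$ is an open subset of a closed non-orientable pseudo-Riemannian manifold of signature $(p,q)$ with $T_\pm|_{M^\circ}\cong V_\pm$.
\end{lem}

\begin{proof}
All connected sums below are taken inside the disc. First add the non-orientable $S^{d-1}$-bundle over $S^1$, whose tangent bundle is stably $\lambda\oplus\R^{d-1}$. The bundles $V_\pm$ extend over the sum.

Now choose an isomorphism $TM\oplus\R\cong V\oplus\R$. The only obstruction to a homotopy between the two distinguished unit sections lies in $H^d(M;\Z^\lambda)=\Z$. If it vanishes, then $TM\cong V$. Let $U\subset\R^{d+1}$ be a compact domain with connected boundary. The Gauss map of $\partial U$ has degree $\chi(U)$. So a connected sum with $\partial U$, with $V_\pm$ extended trivially, changes the obstruction by $\chi(U)-1$. The choices $U=S^1\times D^d$ and $U=S^2\times D^{d-1}$ give $-1$ and $+1$.
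\end{proof}

\begin{prop}\label{purify}
Suppose there is a seed with $\val(\tau)=1-\val(\rho(p,q))$. Then there is a closed pseudo-Riemannian manifold of signature $(p,q)$ whose index is divisible by $r(p,q)$.
\end{prop}

\begin{proof}
Test classes are represented by a bundle of pointed spaces over $BG$, whose fiber is a space of the spectrum $KO$ or $K$. Let $Y\to BG$ be its fiberwise $1$-connected cover. Since $z$ vanishes on the $1$-skeleton, each cycle gives an element of the bordism group $\Omega_d(Y)$ of $G$-manifolds over $Y$.

The nonzero components $\ch_{(n)}$, $n\geq2$, define a fiberwise rational equivalence from $Y$ to a product of twisted Eilenberg--Mac Lane spaces. Let $Y'$ be the fiberwise homotopy fiber of the components with $n<d$. The fiber of $Y'\to Y$ is a product of spaces $K(\Q,n-1)$, so its reduced integral homology is rational. Hence $\Omega_d(Y,Y')$ is a rational vector space, equal to $H_d(Y,Y';\Q^\lambda)$. It follows that an element of $\Omega_d(Y)$ lifts to $\Omega_d(Y')$ iff it annihilates the kernel of
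\[
H^d(Y;\Q^\lambda)\to H^d(Y';\Q^\lambda).
\]

Over $BSO(p)\times BSO(q)$, the rational cohomology of $Y$ is free on Pontryagin classes, Euler classes and the $\ch_{(n)}$. The kernel of restriction to $Y'$ is the ideal generated by the $\ch_{(n)}$ with $n<d$. Each $\ch_{(n)}$ has coefficients in $\Q$ or $\Q^\lambda$. So an odd power of an Euler class can enter a monomial with coefficients in $\Q^\lambda$ only through $e(V)$, which already has degree $d$. The kernel above is therefore spanned by the mixed monomials.

Thus an odd multiple of the seed is bordant to a cycle $(M,z)$ with $\ch(z)$ concentrated in degree $d$. On some connected component, $\val(\tau(z))\leq1-\val(\rho(p,q))$. Replace $M$ by that component. The fibers of $Y$ are connected, so we may take $z$ to be compactly supported in $M^\circ$. Its Chern character remains concentrated in degree $d$, because $H_c^n(M^\circ)=H^n(M)$ for $n\geq2$. By Corollary \ref{pure}, $\rho(p,q)$ divides the reduced rank of every $\beta$-twisted $\K$-bundle on $M^\circ$. The same holds for Real bundles when $z$ is Real.

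Finally, apply Lemma \ref{close} and Proposition \ref{morita}. In the non-simple case, the orientation cover of the new manifold is connected and contains a copy of $M^\circ$, so we restrict to that copy.
\end{proof}

\section{Seeds in the various signatures}\label{s5}

We use the Bott towers of Appendix \ref{towers}. A tower $N$ of height $n$ has complex dimension $n$. Its tangent bundle is stably $\R^2\oplus T_2\oplus\dots\oplus T_n$, with complex line bundles $T_k$. It is marked by line bundles $L_a$, and we put
\[
y_a=c_1(L_a),\qquad \xi=\sum_a(L_a-1),\qquad s_n=\sum_ay_a^n\ \ (n\geq1),\qquad s_0=0.
\]

Let $\phi$ be a $\Z_{(2)}$-valued linear form on the polynomials of degree $n$ in the $y_a$. Lemma \ref{bott} gives a combination $N_\phi$ of towers which realizes $\phi$, and on which every monomial in the $y_a$ and $c_1(T_k)^2$ containing some $c_1(T_k)^2$ integrates to zero. In Subsections \ref{ss1}--\ref{ss3}, this disposes of all mixed monomials containing a Pontryagin class. We write $\phi_0$ for the form in one variable with $\phi_0(y^{2j})=1$, and $\theta$ for the generator of the reduced cohomology or $K$-theory of $S^1$.

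\subsection{The case $i=1$, $q\not\equiv_42$}\label{ss1}

Take $M=S^1\times N_{\phi_0}$, with oriented $V_\pm$ made of the planes $T_k$ and three trivial lines. Take the Real test class $z=\theta\xi\in K^1(M)$. Products of components of $\ch(z)$ vanish, so this is a seed. It has $\tau=2/(2j)!$, as required for $\rho(p,q)=C$.

\subsection{Dold quotients}\label{ss2}

Towers and their line bundles carry complex conjugation. For $N$ of height $2j$, let $D=(S^2\times N)/\Z_2$, where $\Z_2$ acts antipodally on $S^2$ and by conjugation on $N$. Put $\ell=\det TD$; its double cover is $S^2\times N$. Stably, $TD$ is a sum of $2j+1$ plane bundles of determinant $\ell$. One of them, coming from the first stage of $N$, is $\R\oplus\ell$.

The antipodal map lifts antilinearly to $\mathcal O(1)\to S^2$ with square $-1$. So by (T3),
\[
\zeta=\mathcal O(1)\otimes\xi\in KR^0_{\ell^2}(S^2\times N),\qquad n!\,\ch_{(2n)}(\zeta)=s_n+n\,h\,s_{n-1},
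\]
where $h=c_1(\mathcal O(1))$. In the three cases below $\K=\K_j$ and $\rho(p,q)=2C$. So we need $\tau$ to be a $2$-local unit times $1/(2j)!$.

\paragraph{The case $i=3$, $q$ even, $j\geq1$.}
Take $M=D\times S^1$ with $N=N_{\phi_0}$, and let $V_-$ consist of $q/2$ of the planes. By \eqref{xcomplex}, $x=0$ and $\mu=\ell$. Hence $z=\theta\zeta\in KR^1_{\ell^2}(\tM)$ is a Real test class. Products vanish and $\tau=1/(2j)!$.

\paragraph{The case $i=3$, $q\equiv_41$, $j\geq1$.}
Take the circle bundle $M=S(\ell\oplus\R)$ over $D$, with $N=N_{\phi_0}$. It is oriented, with stable tangent bundle $TD\oplus\ell$. Let $V_+$ consist of $p/2$ of the planes. This number is odd, so $\mu=x=\ell$. The class $\re\,\zeta\in KO^7_{\ell^2}(D^\ell)$ pulls back under the collapse $M\to D^\ell$ to a test class. Again products vanish and $\tau=1/(2j)!$.

\paragraph{The case $i=2$, $j$ odd, $q\equiv_40,1$.}
Take $M=D$. If $q\equiv_40$, let $V_-$ consist of $q/2$ planes. If $q\equiv_41$, let $V_+$ consist of $(p-1)/2$ planes and the trivial line in $\R\oplus\ell$. In both cases $x=0$. Hence $z=\re\,\zeta$ is a test class, with $\ch(z)=2\sum_{n\text{ odd}}\ch_{(2n)}(\zeta)$.

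Use at least $2j+1$ variables $y_a$, and let $\partial$ be the derivation with $\partial s_n=ns_{n-1}$. For $N=N_\phi$, a monomial $m$ in the classes $n!\,\ch_{(2n)}(\zeta)$ with $n$ odd integrates over $D$ to $\frac12\phi(\partial m)$. On the right, $m$ is read as a monomial in $s_1,s_3,\dots$.

Modulo $2$, these odd power sums are algebraically independent, and $\partial s_{2n+1}=s_n^2$ is a monomial in them with at least two factors, or zero. Choose $\phi$ whose reduction on $\F_2[s_1,s_3,\dots]$ is the coefficient of $s_j^2$; this uses that $j$ is odd. Then $\phi(s_{2j})$ is odd. If $m$ has at least three factors, each term of $\partial m$ modulo $2$ has at least four, so $\phi(\partial m)$ is even.

By the same independence, there is a $\Z_{(2)}$-valued form $\phi'$ in degree $2j+1$ with $\phi'(s_{2j+1})=0$ and $\phi'(m)=\frac12\phi(\partial m)$ for all these $m$. Subtract $N_{\phi'}$, with oriented $V_\pm$ and test class $\re\,\xi$. The result is a seed with $\tau=\phi(s_{2j})/(2j)!$.

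\subsection{The case $d\equiv_80$}\label{ss3}

Write $d=8k$. Use towers of height $4k$ with at least $2k$ markings and oriented $V_\pm$. Take $z=\re\,\xi$, so that $\ch(z)=2\sum_{n\geq1}s_{2n}/(2n)!$.

The $s_{2n}$ are the power sums of the variables $y_a^2$. On symmetric functions of these variables, let $\phi$ be the Hall inner product with the integral symmetric function $\frac12(s_{4k}+s_{2k}^2)$. These symmetric functions form a direct summand, so $\phi$ extends to all polynomials. Then $\phi(s_{4k})=k$, and $\phi$ vanishes on products of three or more power sums. Products of two are not mixed monomials. Hence $N_\phi$ is a seed with $\tau=1/(2\,(4k-1)!)$, as required for $\rho(p,q)=4C$.

\subsection{The case $i\leq3$, $\K\neq\K_j$}\label{ss4}

\begin{prop}\label{wu}
Suppose $i\leq3$, $j\geq1$ and $\K\neq\K_j$. Then there is a seed with $\tau=1/(2j)!$.
\end{prop}

\begin{proof}
All $V_\pm$ will be oriented, so the test classes lie in $KO^i(M)$. It suffices to treat $i=1$, where $p\equiv_43$ and $q\equiv_42$. By \eqref{types}, the other signatures follow by multiplying such a seed by one or two circles and $z$ by their generators. When $p=0$, we put the whole bundle in $V_-$.

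Set $k=j-1$, $n_+=(p-1)/2$ and $n_-=q/2$. Both $n_\pm$ are odd, and $n_++n_-=2k+2$. Put $\chi_a=(2a+2)!\,\ch_{(4a+5)}(z)$. Let $\cL$ be the free $\Z_{(2)}$-module on the degree-$d$ monomials $\chi_aF$, where $F$ is a monomial in the Pontryagin classes of $V_\pm$. In the cycles below, products of two Chern character components vanish. So we must realize the form on $\cL$ which is $1$ on $\chi_k$ and $0$ on the other monomials.

\medskip\noindent\emph{Step 1: all even forms are realized.}
On $S^1\times N$, with $N$ of height $2j$, take $z=\theta\cdot(L-1)_\R$. Then $\chi_a=2\theta y^{2a+2}$. The $2j-1$ planes $T_k$ can be distributed so that $V_+,V_-$ contain $(n_+-1,n_-)$ or $(n_+,n_--1)$ of them. A polynomial $F$ which vanishes modulo $2$ under both substitutions is divisible by $p_{n_+}(V_+)p_{n_-}(V_-)$. For degree reasons it is then zero. Lemma \ref{bott} now realizes twice any form on $\cL$.

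\medskip\noindent\emph{Step 2: bundles of Wu manifolds.}
Let $L\to N$ be a complex line bundle over a base with only even rational cohomology. Put $y=c_1(L)$ and $F_3=L_\R\oplus\R$. Let $W\to N$ be the bundle of symmetric special unitary automorphisms of $F_3\otimes\C$. Its fiber is $\Wu=SU(3)/SO(3)$, a rational homology sphere.

There is a tautological oriented real $3$-plane bundle $E_3$ on $W$ with $E_3\otimes\C\cong F_3\otimes\C$. In particular, $2E_3\cong2F_3$ and $p(E_3)=1+y^2$ rationally. Decomposing $\mathfrak{su}(F_3\otimes\C)$ in two ways gives $T_{\rm vert}\oplus E_3\cong2F_3\oplus L^2$. Hence, stably,
\[
TW\cong TN\oplus E_3\oplus L^2 .
\]

The inclusion of the fibers in $U/O$ defines $z\in KO^1(W)$, whose complexification is the tautological automorphism. Clutching by this automorphism gives a rank-three bundle on $S^1\times W$. Rationally, it has $c_1=0$, $c_2=-y^2$ and $c_3=\theta\,\Omega$ for some $\Omega\in H^5(W;\Q)$.

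The fiber integral of $\Omega$ is, up to sign, the degree of the map $\Wu\to S^5$, $A\mapsto Ae_1$. If $Ae_1=v$, then $A\bar v=e_1$. So when $v$ is not proportional to $e_1$, the matrix $A$ is determined by $v$ and the condition $\det A=1$. Such matrices exist, so the degree is $\pm1$. Newton's formulas now give $\chi_a=\pm\,\Omega\,y^{2a}$.

\medskip\noindent\emph{Step 3: the required form is realized.}
Suppose not. By Step 1, there is a relation modulo $2$,
\[
\sum_{a=0}^k\chi_aF_a(V_+,V_-)=0,\qquad F_k=1,
\]
valid on all the cycles of Step 2. For $k=0$, the manifold $\Wu$ itself contradicts this. Assume $k\geq1$.

Evaluate each $F_a$ on $n_+-1$ Pontryagin roots of $V_+$ and $n_--1$ roots of $V_-$, setting the last root of each bundle to zero. Call the two sets of variables $A$ and $B$, where $|A|\geq|B|$. Then $|A|+|B|=2k$ and $|A|\geq k$. Put $\Phi(\eta;A;B)=\sum_a\eta^aF_a(A;B)$. Since $F_0$ has degree $k\leq|A|$, it extends uniquely to a symmetric function of $A$. We can therefore add variables to $A$ or subtract them, in the usual $\lambda$-ring sense.

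Let $N$ be a tower of height $2k$. Its $2k-1$ planes $T_l$ can be distributed in either of two ways:
\begin{align*}
V_+&=E_3\oplus L^2\oplus(n_+-2\text{ planes}),& V_-&=\R^2\oplus(n_--1\text{ planes});\\
V_+&=\R\oplus L^2\oplus(n_+-1\text{ planes}),& V_-&=E_3\oplus\R\oplus(n_--2\text{ planes}).
\end{align*}
The first is available if $n_+>1$ and the second if $n_->1$. The root $4y^2$ of $L^2$ vanishes modulo $2$. So we can make any chosen variable of $A\cup B$ equal to $y^2$, while the others are the $c_1(T_l)^2$. By Lemma \ref{bott}, the resulting polynomial $\Phi(y^2;A;B)$ does not depend on $y$. This means that
\begin{equation}\label{roots}
\Phi(w;A;B)=\begin{cases}F_0(A-w;B)&w\in A,\\ F_0(A;B-w)&w\in B.\end{cases}
\end{equation}

The polynomials $\Phi(\eta;A;B)$ and $F_0(A-\eta;B)$ have degree at most $k$ in $\eta$. They agree at $\eta=0$ and at every $\eta\in A$, so they are equal. Comparing the coefficients of $\eta^k$ shows that $\Gamma=F_0(\,\cdot\,;0)$ is nonzero. The second line of \eqref{roots} then reads $F_0(A-w;B)=F_0(A;B-w)$. Moving the variables of $B$ one at a time gives $F_0(A;B)=\Gamma(A+B)$.

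For $l\geq1$, let $X_l=\mathbb P(K\oplus\C^2)$ over a tower of height $2l-2$, chosen with $\int c_1(K)^{2l-2}$ odd; thus $X_1=\C\mathrm P^2$. The $l$-th power sum of the Pontryagin roots of $X_l$ integrates to $(2l+1)\int c_1(K)^{2l-2}$, which is odd. By the triangularity argument of \cite[\S16]{MS}, products of the $X_l$ detect all nonzero mod $2$ polynomials in the Pontryagin classes. Choose such a product $X$, of dimension $4k$, with $\Gamma[X]$ odd.

The bundle $TX$ is a sum of $k$ oriented bundles of rank four. On $\Wu\times X$, put $(n_+-1)/2$ of them together with $E_3$ in $V_+$, and the rest together with $\R^2$ in $V_-$. Here $y=0$, so the relation evaluates to $\Gamma[X]\neq0$. This is a contradiction.
\end{proof}

\section{The index of a pseudo-Riemannian manifold}\label{s6}

\begin{thm}\label{main}
Let $d=p+q\geq4$.
\begin{enumerate}
\item For every pseudo-Riemannian manifold $(M,g)$ of signature $(p,q)$, $\ind(M,g)$ divides $r(p,q)$.
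\item There is a closed pseudo-Riemannian manifold of signature $(p,q)$ with $\ind(M,g)=r(p,q)$. In particular, each of its real pinor bundles has rank divisible by $r(p,q)$.
\item Every $(M,g)$ of signature $(p,q)$ carries a real pinor bundle of rank $r(p,q)$, except possibly when $d\in\{4,10\}$ and $p-q\equiv_80,2$. In those signatures it carries one of rank $2r(p,q)$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{1.} By \eqref{types}, Proposition \ref{upper} gives a virtual $\beta$-twisted $\K$-bundle of reduced rank $\rho(p,q)$ in every signature. For odd $d$, pull it back to $\tM$, using (T2) in the complex case. Proposition \ref{morita} turns it into a virtual pinor bundle of rank $r(p,q)$.

\emph{2.} By the first part, it suffices to find an index divisible by $r(p,q)$. Section \ref{s5} and Proposition \ref{purify} do this except in two families:
\[
d\equiv_82\ \text{with}\ q\equiv_40,1,\qquad\text{and}\qquad d\equiv_84 .
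\]
For $d>4$ in these families, $r(p,q)$ divides $r(p',q')$ for every signature $(p',q')$ of dimension $d-1$. A pinor bundle on $M\times S^1$ restricts to one on $M$. So we take the product of an extremal manifold with a circle of the appropriate sign.

For $d=4$ we have $r(p,q)=8$. If $\K=\HH$, this is the dimension of the irreducible module, and a flat torus will do. If $\K=\R$, apply Lemma \ref{close} to the height-two tower with $w_2\neq0$, using oriented $V_\pm$. Then $\beta\neq0$. Taking determinants shows that every $\beta$-twisted real bundle has even rank.

\emph{3.} The values of $\rho(p,q)$ in low dimensions are:
\[
\begin{array}{c|ccccccc}
d&4&5&6,7&8&9&10&11,12\\ \hline
\rho(p,q)&2&2\text{ or }4&4&8&8\text{ or }16&8\text{ or }16&16
\end{array}
\]
For $d\geq13$ we have $\rho(p,q)\geq C\geq d$. So Lemma \ref{cancel} gives an actual bundle in the complex case, when $\K=\HH$, and when $d=8$ or $d\geq11$. For $d=4,10$ it always gives one of reduced rank $2\rho(p,q)$. There remain the non-complex cases with $\K=\R$ and $d=5,6,7,9$.

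For $d=5,6,7$ we need $\rho=4$. Let $N$ be $\tM$ if $d$ is odd, and the total space of $\lambda$ if $d=6$. Corollary \ref{spinh} below, whose proof is independent of this theorem, gives a $w_2(N)$-twisted complex bundle of rank two. Now use (T1) and (T2).

For $d=9$ we need $\rho=8$ on $\tM$. The oriented bundle $T\tM\oplus\pi^*(x\oplus x)$ has $w_2=\pi^*\beta$. The only obstruction to reducing it stably to rank eight is the torsion class $W_9$. This vanishes, since $H^9(\tM;\Z)$ is torsion-free. A real half-spin representation of $\mathrm{Spin}(8)$ then gives the required twisted bundle.
\end{proof}

For example, $r(10,1)=1024$. Every Lorentzian eleven-manifold of mostly plus signature thus carries a pinor bundle with $32$ irreducible summands in each fiber, and some closed one carries no smaller pinor bundle. When $d=2^a+1\geq5$ and $q\equiv_42$, we get $r(p,q)=2^d$, so the Clifford bundle itself is optimal.

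\section{Some remarks on generalized spin structures}\label{s7}

Following \cite{AM}, an orientable manifold is \emph{spin$^k$} if $w_2(M)=w_2(E)$ for some oriented bundle $E$ of rank $k$. The case $k=3$ is called spin$^h$, or Spin$^q$ in \cite{LS}.

\begin{cor}\label{spinh}
Every orientable manifold of dimension at most seven, compact or not, is spin$^h$.
\end{cor}

\begin{proof}
Lemma \ref{oriented}(2) with $j=1$ gives a virtual $w_2$-twisted $\HH$-bundle of reduced rank $6$. Local spinor bundles give one whose reduced rank is a power of two. So there is one of reduced rank $2$. By Lemma \ref{cancel}, it is a twisted quaternionic line bundle. This is the same as an $SO(3)$-bundle with the required $w_2$.
\end{proof}

\begin{cor}
For each $d\geq5$, some closed oriented $d$-manifold is not spin$^k$ for any $k\leq4j-2\alpha(j)$. Hence the least $k$ for which all orientable $d$-manifolds are spin$^k$ is $d-O(\log d)$.
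\end{cor}

\begin{proof}
Take the seed of Subsection \ref{ss1} in signature $(4j+1,0)$. The proof of Proposition \ref{purify} gives a closed oriented manifold on which every $w_2$-twisted complex bundle has rank divisible by $C=2^{2j-\alpha(j)}$. Multiply it by a torus. A spin$^k$ structure supplies such a bundle of rank $2^{\lfloor(k-1)/2\rfloor}$, so $k>4j-2\alpha(j)$. On the other hand, $k=d$ always works.
\end{proof}

\section{Relation to other work}\label{s8}

The existence problem for irreducible real pinor bundles is solved in \cite{LS,LS2}; see also \cite{Chen} for the Riemannian case. Proposition \ref{morita} is standard Morita theory \cite{DK} combined with the obstruction classes of \cite{LS}. Besides the trivial bound $2^d$, Cohen's immersion theorem \cite{Coh}, applied through the pinors of the normal bundle, gives rank $2^{d-\alpha(d)/2+O(1)}$ on closed manifolds. We know of no earlier determination of the optimal rank.

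Albanese and Milivojevi\'c \cite{AM} showed, using rational surgery, that no fixed $k$ makes all orientable manifolds spin$^k$. They also proved Corollary \ref{spinh} in dimension at most five and for compact manifolds. For non-compact manifolds of dimension six and seven, the statements in \cite{AM,Law} require an additional hypothesis.

The work closest to our lower bounds is that of Rozhdestvenskii \cite{Roz}. He proved that realizing $d$-dimensional integral homology classes by stably complex manifolds can require the multiplicity $\lfloor(d-1)/2\rfloor!$. His obstructions come from complex $K$-theory, and his examples live on homotopy fibers of the rational Chern character. That device is the basis of Proposition \ref{purify}. Through Poincar\'e duality, his result is close to the lower bound for twisted \emph{complex} bundles on oriented manifolds, for which we claim no novelty. The new points here are the matching upper bounds, the real and quaternionic refinements, and the treatment of non-orientable manifolds and of all signatures.

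Our problem is a real, tangential version of the topological period--index problem \cite{AW,CG}. Anderson duality between $KO$ and $KSp$ was used in spin$^h$ geometry by Hu, as surveyed in \cite{Law}. The use of Specker's theorem for non-compact manifolds follows Teichner and Vogt \cite{TV}. The locus in the proof of Proposition \ref{upper}(d) is a doubled Schubert variety of the kind studied in \cite{FM}. Projective bundles over Bott towers appear as bordism generators in \cite{BR}.

\appendix

\section{Polynomial functions on countable groups}

\begin{lem}\label{poly}
Let $\cD$ be a countable abelian group, and let $P:\cD\to\Z$ be a function whose finite differences of some order all vanish. Suppose that $P(z+\omega)=P(z)+r$ for all $z$, with $r\neq0$. Then some homomorphism $\cD\to\Z$ sends $\omega$ to $r$.
\end{lem}

\begin{proof}
Let $\cD_0$ be the intersection of the kernels of all homomorphisms to $\Z$. Then $\cD/\cD_0$ is a countable subgroup of $\Z^{\mathbb N}$, so it is free by Specker's theorem \cite{Spe}. Thus $\cD_0$ is a direct summand, and $\Hom(\cD_0,\Z)=0$.

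It follows that $P$ is constant on each coset of $\cD_0$. Otherwise, its highest nonzero finite difference along that coset would be a nonzero multi-additive map from $\cD_0$ to $\Z$. So we may assume that $\cD$ is free, and write $\omega=nz$ with $z$ a basis element.

The polynomial $k\mapsto P(kz)$ agrees with $P(0)+kr/n$ for all multiples $k$ of $n$, hence for all $k$. Therefore $r/n\in\Z$, and we send $z$ to $r/n$.
\end{proof}

\section{Characteristic numbers of Bott towers}\label{towers}

A \emph{tower of height $n$} is a sequence $N=N_n\to\dots\to N_1=\C\mathrm P^1$, where each $N_k$ is the projectivization $\mathbb P(\C\oplus K)$ for a line bundle $K$ on $N_{k-1}$. We label the vertical tangent lines of the stages above $N_1$ as $T_2,\dots,T_n$, \emph{in any order}, and put $u_k=c_1(T_k)$. A \emph{marking} is a finite list of line bundles $L_a$, with $y_a=c_1(L_a)$. Let $\cP_n$ be the free $\Z_{(2)}$-module on the degree-$n$ monomials in $u_2^2,\dots,u_n^2$ and the $y_a$ which contain at least one $y_a$.

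\begin{lem}\label{bott}
Monomials in the $u_k^2$ alone integrate to zero on every tower. An element of $\cP_n\otimes\F_2$ which integrates to zero on all marked towers of height $n$ is zero. Consequently, every linear form on $\cP_n$ is a $\Z_{(2)}$-combination of integrals over marked towers.
\end{lem}

\begin{proof}
For the top stage $\mathbb P(\C\oplus K)$, put $c=c_1(K)$ and $h=c_1(\mathcal O(1))$. The vertical class satisfies $u^2=c^2$, which proves the first claim. Integration along the fiber sends a polynomial $g(h)$ to $(g(0)-g(-c))/c$.

We prove the second claim by induction on $n$, for any number of markings. The case $n=1$ is clear. Let $n\geq2$, and let $f(y)\in\cP_n\otimes\F_2$ integrate to zero on all marked towers.

Fix indices $k$ and $a$. Start with a tower of height $n-1$ having one extra marking $K$. Add the stage $\mathbb P(\C\oplus K)$, give it the label $k$, and replace $L_a$ by $L_a\otimes\mathcal O(1)$. Write $e_a$ for the $a$-th coordinate vector in the variables $y$. The fiber integration formula and the induction hypothesis, with $c$ renamed $u_k$, give
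\begin{equation}\label{diff}
f(y+u_ke_a)-f(y)=u_k\,g,
\end{equation}
where $g$ is a polynomial in the $u_l^2$ with $l\neq k$.

Thus $f(y+ve_a)-f(y)$ is independent of $y$ for each of the $2^{n-1}$ elements $v$ of the $\F_2$-span of $u_2,\dots,u_n$. The polynomial $f(y+se_a)-f(y)-f(se_a)$ vanishes at $s=v$ for all these $v$. Its degree in $s$ is at most $n-1<2^{n-1}$, so it is zero. Hence $f$ is additive:
\[
f=\sum_{a,\,e\geq0}f_{a,e}\,y_a^{2^e},
\]
with coefficients which are polynomials in the $u_l^2$.

Now separate the even and odd powers of $u_k$ in \eqref{diff}. The odd part shows that $f_{a,0}$ is independent of every $u_k$. It has degree $n-1>0$, so it vanishes. The even part shows that $\sum_{e\geq1}f_{a,e}s^{2^e}$ vanishes at each $u_k$, and hence on their span. This polynomial has degree at most $n/2<2^{n-1}$ in $s^2$, so it is zero as well. Thus $f=0$.

The last claim follows from Nakayama's lemma.
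\end{proof}

\end{document}
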